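\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\bu}{\medskip\noindent$\bullet$\ }

\begin{document}

\title{Exact Exponents for Interacting Dipoles\\
-- Open Wilson Lines Summed over All Loops, and When Handles Dominate --}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In noncommutative $\lambda[\Phi^3]_\star$ theory, the one-loop vertex of two open Wilson lines and the two-loop vertex of three are known to be exponentially damped at large noncommutativity. I determine the damping exponent for any number $n$ of lines and any genus $g$, after summing all loop orders at weak coupling. I prove that (1) the sum converges, (2) its exponent is the planar pole mass times the least cost of a vector-valued flow on $n$ points whose support embeds in genus $g$, and (3) handles can beat the entire genus-zero series by an exponential factor if and only if $n\ge5$ and $\theta$ has rank at least four. In that case the dominant genus can grow linearly with $n$. No ultraviolet cutoff is needed in dimensions $d\le3$; for $d\ge4$ it is held fixed.
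\end{abstract}

\section{Introduction and Results}

On a space with $[x^a,x^b]=i\theta^{ab}$, an excitation of momentum $k$ is stretched into a dipole of length
\begin{equation}
\ell=\theta k .
\end{equation}
These dipoles are created by open Wilson lines (OWLs). In perturbation theory, each boundary of a ribbon graph that carries external legs represents one of them, so the graphs with $n$ such boundaries make up the $n$-dipole vertex. Rey and collaborators \cite{rey,oneloop,twoloop} evaluated this vertex at low momentum and large $\theta$ in two cases. For $n=2$ at one loop it is damped by $e^{-m|\ell|}$. For $n=3$ at two loops, $|\ell|$ is replaced by the length of the Fermat--Torricelli network of the dipole triangle.

Three questions follow. {\sl What replaces these lengths for $n$ dipoles? Does the answer survive the sum over loops? Which topology is responsible for it?}

The expected answer to the last question is the sphere, because handles are suppressed by powers of $\theta$ \cite{mvs}. Becchi, Giusto and Imbimbo \cite{bgi} verified this suppression when every boundary has zero total momentum, and observed that the limit is not uniform at generic momenta. The later string-mode calculus \cite{st} has been applied at one and two loops. I know of no earlier determination of the resummed exponent or of the dominant genus.

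A useful analogy is clustering in a commutative massive theory. There, correlations decay with the physical mass times a network length, conjecturally that of the Steiner tree \cite{steiner}. Here the networks close up around each boundary only up to the translation $\ell$. They can therefore contain cycles, and their topology matters.

I work with the Euclidean action
\[
S=\int d^dx\,\Big[\tfrac12(\partial\Phi)^2+\tfrac12m^2\Phi^2+\tfrac{\lambda}{3!}\,\Phi\star\Phi\star\Phi\Big].
\]
The matrix $\theta$ has any rank $r\ge2$, and $\R^r$ denotes its image. The propagator is
\[
G(y)=\int_{1/\Lambda^2}^\infty \frac{dT}{(4\pi T)^{d/2}}\;e^{-m^2T-y^2/4T},
\]
where $\Lambda=\infty$ is allowed if $d\le3$.

Divide $N$ legs with momenta $p_a$, $\sum p_a=0$, into $n\ge2$ nonempty groups. Let $k_i$ be the total momentum of group $i$, and put $\ell_i=\theta k_i$. Let $\Gamma_g$ be the sum, over all loop orders, of the one-particle-irreducible (1PI) ribbon graphs of genus $g$ in which each group occupies a face of its own. The momentum-conserving delta function is omitted. Up to sign, the $\Gamma_g$ are the Taylor coefficients of the $n$-OWL term of the effective action.

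Weak coupling will mean
\begin{equation}\label{weak}
0<\eta:=\lambda^2A_1A_2^2\le\tfrac1{100},\qquad
A_s:=\big\|e^{\kappa|y|}G\big\|_{L^s},\qquad
\kappa:=\big(1-\tfrac1{2n}\big)m .
\end{equation}
This condition does not involve $g$, $N$, $\theta$ or the momenta. In $d=4$ it asks that $\lambda^2\log(\Lambda/m)/m^2$ be small. Under (\ref{weak}), the propagator dressed with all planar self-energies has a pole at a mass $M\in(0,m)$, constructed in Section 4.1.

The limit is that of \cite{rey}, taken at fixed $\lambda$:
\begin{equation}\label{limit}
p_a=t\ep\,\bar p_a,\qquad \theta=\frac{\bar\theta}{t\ep^2},\qquad \ell_i=\frac{\bar\ell_i}{\ep},\qquad \ep\to0^+ ,
\end{equation}
with the $\bar\ell_i$ not all zero. The fixed number $t>0$ sets the size of the Moyal phases at given dipole lengths.

Finally, a {\sl flow} with sources $\ell$ is a family of vectors $y_{ij}=-y_{ji}\in\R^r$, $1\le i,j\le n$, with $\sum_jy_{ij}=\ell_i$. Its {\sl support} is the graph of pairs with $y_{ij}\neq0$. Define
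\begin{equation}\label{tau}
\tau_g(\ell)=\min\Big\{\sum_{i<j}|y_{ij}|\ :\ \text{the support embeds in the orientable surface of genus }g\Big\}.
\end{equation}
Let $\tau_\infty$ be the unrestricted minimum, and let $g_*(\ell)$ be the least $g$ with $\tau_g(\ell)=\tau_\infty(\ell)$. The results are as follows.

\bu {\bf Theorem 1} (\underline{exact exponent}). {\sl Assume (\ref{weak}). For all $g$ and $N$, the series $\Gamma_g$ converges absolutely at all momenta. There is $t_*>0$, independent of $g$ and $\lambda$, such that for $t\le t_*$
\begin{equation}\label{main}
\lim_{\ep\to0}\ \ep\log|\Gamma_g|=-M\,\tau_g(\bar\ell).
\end{equation}
For every $t>0$ the upper limit is at most $-M\tau_g(\bar\ell)$, with equality for all $t$ outside a discrete set.}

\bu {\bf Theorem 2} (\underline{dominant genus}).
{\sl
\begin{itemize}
\item[(a)] If $r=2$ or $n\le4$, then $g_*(\ell)=0$ for all $\ell$.
\item[(b)] If $r\ge4$ and $n\ge5$, put $\nu=\min(r,n-1)$. On a nonempty open cone of dipole configurations,
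\[
g_*(\ell)\ \ge\ \max\Big\{\frac{(\nu-2)(\nu-3)}{12},\ \frac{(\nu-2)(n-\nu-2)}4\Big\}>0 .
\]
\item[(c)] Always $g_*\le(r-1)(n-1)/2$. If $r\ge n-1\ge2$, the largest value of $g_*$ is exactly $\lceil(n-3)(n-4)/12\rceil$.
\end{itemize}}

Thus, in the regime of (\ref{main}), every genus below $g_*$ is exponentially negligible compared with genus $g_*$, even after all its loop orders are summed.

Section 2 describes the flow problem. Sections 3 and 4 prove Theorem 1, and Section 5 proves Theorem 2.

\section{Dipoles as Sources of a Flow}

A line of a ribbon graph separates two faces. If it is stretched by a vector $y$, it adds $y$ to one dipole and $-y$ to the other, at a cost of about $e^{-m|y|}$. This is the picture behind (\ref{tau}). The genus limits which pairs of dipoles can share a line at the same time.

For $n=2$ one has $\tau_g=|\ell_1|$. For $n=3$, the differences of $y_{12},y_{23},y_{31}$ are the $\ell_i$. These three vectors therefore join a free point to the corners of the dipole triangle, and $\tau_g$ is the Fermat--Torricelli length. So the two lengths found in \cite{rey} are exact to all loops and at every genus, provided $m$ is replaced by $M$.

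For a connected graph $H$ on $\{1,\dots,n\}$, let $\tau_H$ be the least cost $\sum|y_{ij}|$ of a flow supported in $H$. It is a quotient norm on the $n$-tuples with zero sum. Each $\tau_g$ is a minimum of finitely many $\tau_H$, so it is continuous and homogeneous. The Hahn--Banach theorem gives
\begin{equation}\label{dual}
\tau_H(\ell)=\max\Big\{\sum_i\ell_i\cdot q_i\ :\ q_i\in\R^r,\ |q_i-q_j|\le1\text{ for }ij\in H\Big\}.
\end{equation}
This is a finite case of Kantorovich--Rubinstein duality for vector measures \cite{ciosmak}.

For the complete graph, the $q_i$ range over configurations of diameter at most one. Since $\sum_i\ell_i\cdot q_i=\sum_{i<j}y_{ij}\cdot(q_i-q_j)$, a flow $y$ and such a configuration $q$ are both optimal for $\tau_\infty$ if and only if
\begin{equation}\label{slack}
y_{ij}=w_{ij}(q_i-q_j),\qquad w_{ij}\ge0,\qquad w_{ij}=0\ \text{ unless }|q_i-q_j|=1 .
\end{equation}

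Here is the first case in which a handle helps. Let $q_1,\dots,q_5$ be the vertices of a regular unit simplex in $\R^4$, centered at the origin, and take all $w_{ij}=1$. Then $\ell_i=5q_i$ and $\tau_\infty=10$. The support $K_5$ embeds in the torus, so $\tau_1=10$.

On the sphere one edge must be dropped, say $45$. In (\ref{dual}) one may then average over the symmetry group $S_3\times\mathbb Z_2$. The symmetric configurations consist of an equilateral triangle of circumradius $\rho\le1/\sqrt3$ and two points $(h,\pm z)$ in the orthogonal plane through its center, with $\rho^2+h^2+z^2\le1$. The objective is $5(\sqrt3\rho+\sqrt{3/5}\,h+z)$, which is largest at $\rho=1/\sqrt3$. Hence
\[
\tau_0=5+\frac{20}{\sqrt{15}}\ >\ 10=\tau_1 .
\]

\section{Ribbon Graphs: How Large and How Many?}

\subsection{Wilson Line Contours}

I first write each amplitude as a positive measure times a phase. The representation is the one familiar from twisted reduced models \cite{tek}.

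Split $x=(x',x'')$ with $x'\in\R^r$, and let $\Theta=\det(2\pi\theta)$ on $\R^r$. In the Weyl formulation, $\int d^rx'=\Theta^{1/2}\,{\rm tr}$. Conjugation by $U(z)=\exp(i(\theta^{-1}z)\cdot\hat x)$ translates by $z$, and the plane wave $e^{ip'\cdot x'}$ is $U(\theta p)$. One has
\begin{align*}
\langle\Phi_{\alpha\beta}(x'')\,\Phi_{\gamma\delta}(x''+y'')\rangle&=\Theta^{-1/2}\int d^ry'\,G(y)\,U(y')_{\alpha\delta}\,U(-y')_{\gamma\beta},\\
{\rm tr}\,U(z_1)\cdots U(z_j)&=\Theta^{1/2}\,\delta\Big(\sum_\alpha z_\alpha\Big)\exp\Big(\frac i2\sum_{\alpha<\beta}z_\alpha\cdot\theta^{-1}z_\beta\Big).
\end{align*}

Consider a graph $\gamma$ with $V$ vertices, $E$ internal edges and $F$ faces. It has no symmetry factor, because its legs are labelled. Each vertex gives $-\frac\lambda2\Theta^{1/2}$ and each face gives one trace. The powers of $\Theta$ combine into $\Theta^{(V-E+F)/2}=\Theta^{1-g}$. One factor $\Theta$ and one face delta function supply momentum conservation in $\R^r$. The remaining amplitude is
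\begin{equation}\label{amp}
\Theta^{-g}\Big(-\frac\lambda2\Big)^V\int d\mu_\gamma(y)\;e^{i\varphi(y)}\prod_eG(y_e).
\end{equation}

Call a face {\sl marked} if it carries legs. The measure $d\mu_\gamma$ lives on the configurations in which $y''_e$ is a difference of vertex positions, and the $y'_e$ add up to $\ell_i$ around the $i$-th marked face and to zero around every other face. The edges around a marked face thus form an open contour obeying the dipole relation. This is the contour of its Wilson line.

The phase $\varphi$ is the sum of the phases of the traces and of the terms $p_a''\cdot x_a''$ from the legs. With $\|y\|=\sum_e|y_e|$, it obeys
\begin{equation}\label{phase}
|\varphi|\le\tfrac14\|\theta^{-1}\|\Big(2\|y\|+\sum_a|\theta p_a|\Big)^2+\|y\|\sum_a|p_a| .
\end{equation}

To solve the constraints, use a tree--cotree decomposition \cite{eppstein}. This splits the edges into a spanning tree $\mathcal T$, a set $\mathcal C$ whose duals form a spanning tree of the dual graph, and a set $\mathcal X$ of $2g$ further edges. The $F-1$ delta functions fix $y'$ on $\mathcal C$ with unit Jacobian. Let $h_1,\dots,h_{2g}\in\R^r$ be the sums of the $y_e$ around the cycles that the edges of $\mathcal X$ close in $\mathcal T$. Then
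\begin{equation}\label{param}
y_e=x_{e^+}-x_{e^-}+c_e(h,\ell),\qquad d\mu_\gamma=\prod_{v\ne v_0}d^dx_v\prod_{j=1}^{2g}d^rh_j ,
\end{equation}
where $e^\pm$ are the ends of $e$, $x_{v_0}=0$, and the $c_e$ are linear.

\subsection{Uniform Bounds}

The convergence of planar series goes back to 't~Hooft \cite{thooft}. I need a version at fixed genus that allows exponential weights. A cubic graph with $L$ loops has $V=2L-2+N$ and $E=3L-3+N$.

\begin{lemma}\label{L1}
Consider 1PI cubic ribbon graphs of genus $g$ with $N\ge2$ labelled legs.

(i) There are at most $8^V(V+2)^{N-1+4g}$ of them with $V$ vertices.

(ii) In each of them one can assign $s_e=2$ to $2L$ edges and $s_e=1$ to the other $L+N-3$, so that for all $f_e\ge0$ and $\delta>0$,
\[
\int d\mu_\gamma\prod_ef_e(y_e)\le C_{g,\delta}\prod_e\big\|e^{\delta|y|}f_e\big\|_{L^{s_e}} .
\]
The constant is independent of $\gamma$ and $\ell$. For $g=0$ one may take $\delta=0$ and $C=1$.
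\end{lemma}

\begin{proof}
(i) Cut all edges outside $\mathcal T$. This leaves a plane cubic tree with $V+2$ free ends, rooted at leg 1, and there are at most $4^V$ such trees. The other legs and the ends of the edges in $\mathcal X$ can be placed in at most $(V+2)^{N-1+4g}$ ways. The complement of $\mathcal T\cup\mathcal X$ in the surface is a disc, in which $\mathcal C$ pairs the remaining ends without crossings. There are at most $2^V$ such pairings.

(ii) Every nonempty set of $v$ vertices is left by at least two lines, counting legs. It therefore spans at most $\lfloor(3v-2)/2\rfloor\le2(v-1)$ edges. By Nash-Williams' theorem \cite{nw}, this condition implies that the graph is a union of two forests. Extend them to spanning trees $\mathcal T_1,\mathcal T_2$. They share $2(V-1)-E=L+N-3$ edges, which receive $s_e=1$.

Put $\tilde f_e=e^{\delta|y|}f_e$. Since $|h_j|\le\|y\|$,
\[
\prod_ef_e\le e^{-\delta\max_j|h_j|}\,P_1P_2,\qquad P_k=\prod_{e\in\mathcal T_k}\tilde f_e(y_e)^{s_e/2}.
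\]
At fixed $h$, apply the Cauchy--Schwarz inequality in the $x_v$. In $\int P_k^2$, use the $y_e$ with $e\in\mathcal T_k$ as variables. This gives the product of norms. The integral over $h$ gives $C_{g,\delta}$.
\end{proof}

Define the sum without phases, over the same graphs as in $\Gamma_g$:
\begin{equation}\label{Z}
Z_g(\ell)=\sum_\gamma\Big(\frac{|\lambda|}2\Big)^V\int d\mu_\gamma\prod_eG(y_e).
\end{equation}
Apply Lemma \ref{L1} with $f_e=e^{\kappa|y|/2}G$ and $\delta=\kappa/2$. Each loop costs at most $8^2(\lambda/2)^2A_1A_2^2=16\eta$, so
\begin{equation}\label{moment}
\sum_\gamma\Big(\frac{|\lambda|}2\Big)^V\int d\mu_\gamma\,e^{\kappa\|y\|/2}\prod_eG(y_e)\le C\sum_{L\ge1}(2L+N)^{N-1+4g}(16\eta)^L<\infty ,
\end{equation}
uniformly in $\ell$. This proves the convergence claimed in Theorem 1.

\section{Dressed and Interacting OWLs}

Arbitrarily high loop orders contribute to the exponent, since a long line carries a number of self-energy insertions proportional to its length. I sum these insertions first. I then show that no other part of the series changes the exponent.

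\subsection{Dressed Lines}

Let $\Sigma(y)\ge0$ be the sum of the genus-zero 1PI two-point graphs with both legs on one face, attached at $0$ and $y$. These graphs do not depend on $\theta$ \cite{filk}, so they are ordinary, rotation-invariant Feynman integrals. Set
\[
B=\Sigma*G,\qquad D=\sum_{j\ge0}G*B^{*j},\qquad \beta(\mu)=\int d^dy\,B(y)\,e^{\mu y^1}.
\]
Thus $D$ is the full planar propagator.

\begin{lemma}\label{L2}
There is a unique $M\in(0,m)$ with $\beta(M)=1$. Moreover,
\[
e^{\mu|y|}D\in L^1\cap L^2\quad(\mu<M),\qquad\qquad D(y)\ge c\,e^{-M|y|-C\sqrt{|y|}}\quad(c>0).
\]
\end{lemma}

\begin{proof}
A graph of $\Sigma$ has no bridge, so its two ends are joined by two edge-disjoint paths. Twice their distance is therefore at most $\sum_e|y_e|$. Lemma \ref{L1} and $16\eta\le0.16$ give
\[
\int d^dy\,\Sigma(y)\,e^{2\kappa|y|}\le\frac1{A_1}\sum_{L\ge1}(2L+2)(16\eta)^L<\frac1{A_1}.
\]
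Hence $\beta(0)<1$. Since $2\kappa>m$, the function
\[
\beta(\mu)=\frac{e^{-(m^2-\mu^2)/\Lambda^2}}{m^2-\mu^2}\int d^dy\,\Sigma(y)\cosh(\mu y^1)
\]
is finite, continuous and strictly increasing on $[0,m)$, and it diverges at $m$. This defines $M$.

For a vector $q$ with $|q|<M$, Young's inequality gives
\[
\|e^{q\cdot y}D\|_{L^s}\le\frac{\|e^{q\cdot y}G\|_{L^s}}{1-\beta(|q|)},\qquad s=1,2 .
\]
For $\mu<M$, the weight $e^{\mu|y|}$ is bounded by a finite sum of such exponentials. This proves the first estimate.

For the second I use the usual renewal argument. Let $\hat y=y/|y|$. Then $e^{M\hat y\cdot z}B(z)$ is a probability density with finite variance and mean $v\hat y$, where $v=\beta'(M)>0$. Let $S$ be a sum of $j=\lfloor|y|/v\rfloor$ independent samples, so that $\mathbb E|y-S|\le v+C\sqrt j$. Using $G(z)\ge c\,e^{-2m|z|}$ and Jensen's inequality,
\[
D(y)\ge(G*B^{*j})(y)=\mathbb E\big[G(y-S)\,e^{-M\hat y\cdot S}\big]\ge c\,e^{-M|y|}\,e^{-3m\,\mathbb E|y-S|}.\qedhere
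\]
\end{proof}

\subsection{No Cheaper Network}

Call an edge {\sl heavy} if it separates two different marked faces, and {\sl light} otherwise. Two facts control the sum over graphs. Light edges can be given a discount without lowering the minimal cost, and after dressing there are only boundedly many heavy edges.

\begin{lemma}\label{L3}
For every graph of genus $g$ and every configuration $y$ in (\ref{amp}),
\[
\sum_{\rm heavy}|y_e|+\Big(1-\frac1n\Big)\sum_{\rm light}|y_e|\ \ge\ \tau_g(\ell).
\]
\end{lemma}

\begin{proof}
The $y'_e$ form a flow on the dual graph, with source $\ell_i$ at the $i$-th marked vertex and no source elsewhere. Contract each connected component of the unmarked vertices to a single hub. Delete loops, and merge parallel edges by adding their flows. These steps preserve the sources and do not increase the left side.

Each hub now has at most $n$ edges. All of them are light and end at marked vertices. Contract the one carrying the largest $|y'_e|$. The other edges retain at most a fraction $1-1/n$ of the total length at that hub. Doing this for all hubs, and merging parallel edges again, leaves a flow on the $n$ marked vertices whose cost is at most the left side. Its support is a minor of the dual graph, so it embeds in genus $g$.
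\end{proof}

\begin{lemma}\label{L4}
Every graph in $\Gamma_g$ arises from a graph in $\Gamma_g$ with at most $H_0=3(n+N+2g-2)$ heavy edges, by replacing each heavy edge with a term of $D$.
\end{lemma}

\begin{proof}
Put a point in each marked face, and draw the arc dual to each of the $H$ heavy edges. No arc is a loop. Call a complementary region a {\sl lens} if it is a disc bounded by two distinct arcs and contains no leg.

The part of $\gamma$ inside a lens is a connected planar two-point graph with both ends on its outer face. It is 1PI. Indeed, a bridge separating its ends would be heavy, and any other bridge would be a bridge of $\gamma$. So it is a graph of $\Sigma$. Replace it and its two adjacent heavy edges by a single heavy edge. This preserves the genus, the marked faces and irreducibility. Repeat until no lens is left.

Euler's formula now reads $2-2g=n-H+\sum_R\chi(R)$, summed over the regions. Only discs contribute positively. At most $2H/3$ discs have three or more sides. No disc has fewer than two sides, and every two-sided disc contains a leg. Hence $2-2g\le n-H+2H/3+N$, which is $H\le H_0$.
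\end{proof}

The inner faces of a self-energy insertion are unmarked, so inside it the $y_e$ are differences of vertex positions. Integrating over these positions and summing over insertions replaces $G(y_e)$ by $D(y_e)$. Lemmas \ref{L4} and \ref{L3} then give, for $0<\mu<M$,
\[
Z_g(\ell)\le e^{-\mu\tau_g(\ell)}\sum_{\gamma:\,H\le H_0}\Big(\frac{|\lambda|}2\Big)^V\int d\mu_\gamma
\prod_{\rm heavy}e^{\mu|y_e|}D(y_e)\prod_{\rm light}e^{(1-\frac1n)\mu|y_e|}G(y_e).
\]

Apply Lemma \ref{L1} with $0<\delta<\min(M-\mu,\,m/2n)$. A light edge contributes at most $A_{s_e}$, because $(1-\frac1n)\mu+\delta<\kappa$. A heavy edge contributes a finite norm by Lemma \ref{L2}. That norm diverges as $\mu\to M$, but it occurs at most $H_0$ times. The sum is therefore bounded by a constant times the series in (\ref{moment}), and
\begin{equation}\label{upper}
Z_g(\ell)\le C_\mu\,e^{-\mu\tau_g(\ell)}\qquad\text{for every }0<\mu<M .
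\end{equation}

\subsection{The Cheapest Network Occurs}

Take a flow attaining $\tau_g(\bar\ell)$, and embed its support in the surface of genus $g$. By adding vertices and edges, extend it to a simplicial triangulation. The dual is a cubic ribbon graph of genus $g$. Each of its edge cuts has at least three edges, since the triangulation has no loops or multiple edges.

Attach the legs of group $i$ to the face dual to vertex $i$ by subdividing edges, using at least two different edges in total. The resulting graph $\gamma_0$ is 1PI and has no two-point subgraph free of legs. It is thus a skeleton: different ways of replacing its edges by terms of $D$ give different graphs, all of which occur in (\ref{Z}). By positivity,
\[
Z_g(\ell)\ge\Big(\frac{|\lambda|}2\Big)^{V(\gamma_0)}\int d\mu_{\gamma_0}\prod_eD(y_e).
\]

Put the optimal flow, multiplied by $1/\ep$, on the edges dual to its support, and put zero elsewhere. On a subdivided edge, assign the whole vector to one piece. This is an allowed configuration with $\|y\|=\tau_g(\bar\ell)/\ep$. Integrating over a unit ball around it in the coordinates (\ref{param}), and using Lemma \ref{L2}, gives
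\begin{equation}\label{lower}
Z_g(\bar\ell/\ep)\ge c\,\exp\big[-M\tau_g(\bar\ell)/\ep-C/\sqrt\ep\,\big],\qquad \ep\le1 .
\end{equation}
Together with (\ref{upper}), this shows $\ep\log Z_g\to-M\tau_g(\bar\ell)$.

\subsection{The Phases Do Not Cancel}

Normalize the terms of (\ref{Z}) to a probability measure on pairs $(\gamma,y)$. In the limit (\ref{limit}) this measure is independent of $t$, while $\varphi=t\varphi_1$, with $\varphi_1$ the phase at $t=1$. All graphs have the same sign, because $V\equiv N$ mod 2. Hence
\[
|\Gamma_g|=\Theta^{-g}\,Z_g\,\big|\mathbb E\,e^{it\varphi_1}\big| .
\]
The factor $\Theta^{-g}$ is a constant times a power of $\ep$, so the upper bound in Theorem 1 holds for every $t$.

Let $R=4\tau_0(\bar\ell)$. Since $\kappa\ge3m/4$, one has $\kappa R/2>M\tau_g(\bar\ell)$. By (\ref{moment}) and (\ref{lower}),
\[
\mathbb P\big(\|y\|>R/\ep\big)\le C\,e^{-\kappa R/2\ep}/Z_g\longrightarrow0 .
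\]
Outside this event, (\ref{phase}) gives
\[
|\varphi_1|\le\Omega:=\tfrac14\|\bar\theta^{-1}\|\Big(2R+\sum_a|\bar\theta\bar p_a|\Big)^2+R\sum_a|\bar p_a| .
\]
For $t\le t_*:=1/\Omega$ it follows that ${\rm Re}\,\mathbb E\,e^{it\varphi_1}\ge\cos1-o(1)$. This proves (\ref{main}).

For general $t$, choose a sequence $\ep\to0$ along which the law of $\varphi_1$ converges. The limiting law is supported in $[-\Omega,\Omega]$. Its characteristic function is entire and equals one at $t=0$, so its zeros are discrete. At every other $t$, (\ref{main}) holds along this sequence. Theorem 1 is proved. \qed

\medskip
For a single graph, Lemmas \ref{L1} and \ref{L3} give the bound (\ref{upper}) for every $\mu<m$. Since $M<m$, any truncation at a finite loop order is exponentially smaller than the full sum in (\ref{main}).

\section{Handles out of Dipoles}

\subsection{Spheres Suffice in Rank Two}

I now prove Theorem 2(a). Every graph on at most four vertices is planar, so let $r=2$. Take an optimal pair $(y,q)$ as in (\ref{slack}).

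The Hopf--Pannwitz theorem \cite{hp} states that among $v$ distinct points of the plane, the largest distance occurs at most $v$ times. If the $q_i$ were distinct, this would settle the matter. But they can coincide, and the support can then contain large complete bipartite graphs. The flow has to be rearranged.

\medskip\noindent{\sl Step 1: a planar surface.}
Group the indices with equal $q_i$ into clusters. Join clusters $I$ and $J$ if $w_{IJ}=\sum_{i\in I,j\in J}w_{ij}$ is positive. By Hopf--Pannwitz, each component of this graph has at most one cycle. Thicken the clusters to discs and the edges to untwisted bands of width $w_{IJ}$. The resulting surface has genus zero whatever the order of the bands around the discs, since twice the genus is at most the number of independent cycles.

\medskip\noindent{\sl Step 2: uncrossing inside a cluster.}
Fix $I$, with neighbors $J_1,J_2,\dots$. The unit vectors $u_\alpha=q_I-q_{J_\alpha}$ are distinct and at mutual distance at most one. They therefore lie within an angle of $\pi/3$. Number them by angle, and attach the bands to the disc $I$ in that order.

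Consider the matrices $\omega_{i\alpha}\ge0$, $i\in I$, with
\begin{equation}\label{omega}
\sum_\alpha\omega_{i\alpha}u_\alpha=\ell_i,\qquad\sum_{i\in I}\omega_{i\alpha}=w_{IJ_\alpha}.
\end{equation}
They form a compact set, which contains $\omega_{i\alpha}=\sum_{j\in J_\alpha}w_{ij}$. Choose one that maximizes $\sum_{i,\alpha}i\,\omega_{i\alpha}$, and say that $i$ {\sl uses} $\alpha$ if $\omega_{i\alpha}>0$. It has the following property:
\begin{quote}
$(*)$ If $i<j$ and $j$ uses $\beta$, then $i$ does not use bands on both sides of $\beta$.
\end{quote}

Suppose instead that $i$ uses $\alpha<\beta$ and $\alpha'>\beta$. Write $u_\beta=cu_\alpha+c'u_{\alpha'}$. Here $c,c'>0$, and $c+c'>1$ by the strict triangle inequality. For small $\delta>0$, transfer $\delta c$ of band $\alpha$ and $\delta c'$ of band $\alpha'$ from $i$ to $j$, and transfer $\delta$ of band $\beta$ from $j$ to $i$. This preserves (\ref{omega}) and raises the objective by $(j-i)\delta(c+c'-1)$, a contradiction. This exchange is a finite analogue of the one behind the left-curtain coupling of Beiglb\"ock and Juillet \cite{bj}.

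\medskip\noindent{\sl Step 3: splitting the discs.}
Divide the end of band $\beta$ at $I$ into intervals of lengths $\omega_{i\beta}$, one for each user $i$, in the following order.
\begin{itemize}
\item First come the users that use an earlier band but no later one, in increasing order of $i$.
\item Last come those that use a later band but no earlier one, in decreasing order of $i$.
\item All other users go in the middle.
\end{itemize}

For $i<j$, no interval of $j$ then lies between two intervals of $i$. For suppose one does, in band $\beta$. By $(*)$, one of the two intervals of $i$ lies in $\beta$. If the other lies in an earlier band, then $i$ is of the first kind and $j$ precedes it in $\beta$, which forces $j<i$. The case of a later band is symmetric.

The labels therefore form a noncrossing partition of the intervals around the disc. So the disc contains disjoint smaller discs, one for each $i\in I$, each attached to its own intervals.

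\medskip\noindent{\sl Step 4: the new flow.}
Do this for every cluster. Each band now carries a subdivision of $[0,w_{IJ}]$ at both ends. Let $w'_{ij}$ be the length of the overlap, straight across the band, of the intervals of $i\in I$ and $j\in J$. By (\ref{omega}), the vectors $w'_{ij}(q_i-q_j)$ form a flow with sources $\ell$. It is optimal by (\ref{slack}). Its support is drawn without crossings on a surface of genus zero. Hence $\tau_0=\tau_\infty$. \qed

\subsection{Handles Are Needed in Higher Rank}

For Theorem 2(b), take a regular unit simplex in $\R^\nu\subset\R^r$. Place $q_1,\dots,q_\nu$ at $\nu$ of its vertices, and place $q_{\nu+1},\dots,q_n$ all at the last one. Put $w_{ij}=1$ for every pair at unit distance, and let $\ell$ be the sources of the flow (\ref{slack}).

This optimal flow is unique. Indeed, every optimal flow has the form (\ref{slack}) with the same $q$. For $j>\nu$, the vectors $q_j-q_i$ with $i\le\nu$ are linearly independent, so $\ell_j$ determines the $w_{ij}$. For $i\le\nu$, the vectors $q_i-q_{i'}$ with $i'\le\nu$, $i'\neq i$, are also independent, so $\ell_i$ determines the remaining weights.

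The support contains both $K_{\nu+1}$ and $K_{\nu,n-\nu}$. By Euler's formula, a simple graph of genus $g$ with $v\ge3$ vertices has at most $3v-6+6g$ edges, and at most $2v-4+4g$ if it is bipartite. These give the two stated lower bounds on $g_*$. Each set $\{\tau_g>\tau_\infty\}$ is an open cone, by continuity and homogeneity. This proves (b).

For (c), fix an optimal $q$ and choose weights in (\ref{slack}) with minimal support. The source tuples contributed by the individual edges are then linearly independent. Otherwise one could move along a linear relation until some weight vanished.

A component of the support with $v$ vertices thus has at most $r(v-1)$ edges. It has at most $(r-1)(v-1)$ independent cycles, and its genus is at most half that number. Summing over components gives $g_*\le(r-1)(n-1)/2$.

If $r\ge n-1$, the unique optimal flow constructed above has support $K_n$, which contains every other support. By the Ringel--Youngs theorem \cite{ry}, its genus is $\lceil(n-3)(n-4)/12\rceil$ for $n\ge3$. \qed

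\subsection{OWLs as Closed Strings}

If OWLs are read as closed strings, as proposed in \cite{rey}, then $g$ counts closed-string loops, and (\ref{amp}) charges $1/\Theta$ for each. The theorems show when this counting is overturned by exponential factors.

With one noncommutative plane, or with at most four dipoles, all genera share one exponent. In particular, the two- and three-dipole vertices cannot reveal any difference between them. On four-dimensional Moyal space there is an open set of five-dipole configurations for which the torus exceeds the whole sphere series exponentially. For the simplex of Section 2 and $t\le t_*$,
\[
\Big|\frac{\Gamma_1}{\Gamma_0}\Big|=\exp\Big[\Big(\frac{20}{\sqrt{15}}-5+o(1)\Big)\frac M\ep\Big].
\]
For $n\ge5$ dipoles in rank four, the largest value of $g_*$ lies between $(n-6)/2$ and $3(n-1)/2$. No truncation in genus therefore captures the leading behavior of all the vertices.

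These comparisons are made at a fixed number $n\ge2$ of boundaries. Planar graphs with one boundary are not damped at all, in agreement with \cite{mvs}. I have not determined the subexponential prefactors, which carry the form factors of the Wilson lines and decide the relative size of the genera $g\ge g_*$. Nor do I claim that the sum over all genera converges, or that the cutoff can be removed for $d\ge4$.

\end{document}
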